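\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\KT}{\mathcal{KT}}
\newcommand{\nn}{\nonumber}
\allowdisplaybreaks

\begin{document}

\title{Hot and cold singularities in the first-order thermodynamics of Horndeski cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-order thermodynamics assigns to viable Horndeski gravity an effective temperature that vanishes in General Relativity. Particular isotropic solutions have suggested that this temperature diverges at singularities and that, for $G_3\propto\ln X$, it stays positive at late times. We study both properties without any spacetime symmetry and for general coupling functions. Let $\bar c$ bound the scalar sound speeds and let $\beta=2+2XG_{3XX}/G_{3X}$. We prove that a gradient-stable big bang at which the braiding does not switch off is hot whenever $\beta\bar c^{\,2}<\frac43+\frac23\sqrt{1-\Omega}$, where $\Omega\in[0,1]$ measures the weight of matter. The threshold is therefore $4/3$ for unrestricted matter and $2$ in vacuum. It is sharp: above it we construct curvature singularities of finite temperature, free of ghost and gradient instabilities, which form open sets of Bianchi~I solutions. For logarithmic braiding we bound expansion and shear pointwise in terms of the state of the scalar field. In the shift-symmetric case we show that, unless the Lagrangian obeys one algebraic condition, every future-complete flow line with bounded sound speeds and diluting matter stays above a universal minimum temperature at late times.
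\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Most attempts to explain the accelerated phases of the cosmic history add a scalar field to General Relativity (GR). Horndeski gravity collects the models of this kind that have second-order field equations \cite{Horndeski,Kobayashi}. The measured speed of gravitational waves singles out its ``viable'' subclass \cite{CV,EZ}. Besides the couplings of ``traditional'' scalar-tensor gravity and $k$-essence, this subclass contains the kinetic braiding interaction $G_3(\phi,X)\Box\phi$ \cite{DPSV}.

In these theories the scalar acts on the metric as an imperfect fluid. First-order thermodynamics \cite{FG21,FGM,GZHF} compares this fluid with Eckart's constitutive laws \cite{Eckart} and extracts the product $\KT$ of a conductivity and a temperature, which vanishes in GR. Two expectations guide the subject: singularities should be ``hot'', and expansion should cool gravity towards GR. Both have been studied mainly in traditional theories. Hot singularities were derived for electrovacuum Brans--Dicke gravity without a potential \cite{FGM,GMGM}. They were also examined in Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) and Bianchi universes \cite{GFG,HF}, and inside black holes, where the outcome depends on the matter content \cite{FBH}. The cooling has been related to the attractor mechanism towards GR \cite{FG25,Giusti26,GF26}.

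For theories with kinetic braiding the constitutive laws are well understood \cite{GZHF,MVCF,Pereira}, but much less is known about the thermal evolution. The closest work is that of Miranda, Giardino, Giusti and Heisenberg \cite{MGGH}. They showed that $G_3=F(\phi)\ln(X/X_*)$ gives an Eckart bulk viscosity in flat FLRW spacetime. They then constructed shift-symmetric solutions with vanishing scalar current, together with an asymptotically shift-symmetric extension. In these solutions $\KT$ diverges at the big bang, when there is one, and tends to a nonzero constant in the future. In each example $G_2$ is reconstructed from a prescribed scale factor. The examples thus leave open whether the two properties hold for other solutions or other theories.

The goal of this work is to answer that question without symmetry assumptions. We find a threshold below which big bangs are hot (Theorem~\ref{thm:hot}) and above which cold ones exist (Theorem~\ref{thm:cold}). The logarithmic theories of Ref.~\cite{MGGH} lie below the threshold for every finite sound speed. For them we also prove a late-time lower bound on the temperature (Theorem~\ref{thm:floor}) and identify the exceptional Lagrangians (Corollary~\ref{cor}).

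Our tool is the acoustic metric of the scalar field. It was derived for kinetic braiding in Ref.~\cite{DPSV} and studied further in Refs.~\cite{PSV,STV}. The idea of combining a background equation with the eigenvalues of the kinetic matrix goes back to Nicolis and Rattazzi \cite{NR}, who used it for the cubic Galileon in flat space. Here we read the acoustic metric as an evolution equation for the braiding along a single flow line.

The paper is organized as follows. Section~\ref{sec:2} reviews the effective fluid and computes its sound speeds. Section~\ref{sec:3} contains the general results. Section~\ref{sec:4} constructs homogeneous solutions that show their sharpness.

\section{Viable Horndeski theories and their effective fluid}
\label{sec:2}

We use the conventions of Ref.~\cite{MGGH}, with signature $(-+++)$ and $8\pi G=1$. The action is
\begin{equation}
S=\frac12\int d^4x\sqrt{-g}\,\big[G_4(\phi)R+G_2(\phi,X)-G_3(\phi,X)\Box\phi\big]+S^{\rm(m)},
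\end{equation}
where $X=-\frac12\nabla_a\phi\nabla^a\phi$ and matter is minimally coupled. The functions $G_i$ are smooth for $\phi\in\mathbb R$ and $X>0$, and $G_4>0$. The field equations are
\begin{gather}
G_{ab}=T^{\rm(m)}_{ab}/G_4+T^{(\phi)}_{ab},\label{einstein}\\
\mathcal E\equiv G_{2\phi}+\nabla_a(G_{2X}\nabla^a\phi)-G_{3\phi}\Box\phi-\nabla_a(G_{3X}\Box\phi\,\nabla^a\phi)-\Box G_3+G_{4\phi}R=0.\label{scalar}
\end{gather}

\subsection{Effective stress-energy tensor}

As always in this formalism, the gradient of $\phi$ is assumed timelike. We set
\begin{equation}
s=\sqrt{2X},\qquad u_a=-\frac{\nabla_a\phi}{s},\qquad F(\phi,s)=XG_{3X},\qquad
\beta=\frac{sF_s}{F}=2+\frac{2XG_{3XX}}{G_{3X}}.
\end{equation}
Thus $\beta=0$ for logarithmic braiding and $\beta=2n$ for $G_3\propto X^n$. We take $u^a$ future-oriented, so that $\dot\phi=s$, where a dot denotes $d/d\tau=u^a\nabla_a$. The other case is obtained from $\phi\to-\phi$, which reverses the signs of $F$ and $G_{4\phi}$ and preserves $\beta$.

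Let $h_{ab}=g_{ab}+u_au_b$ and $\nabla_au_b=\Theta_{ab}-u_a\dot u_b$. The expansion tensor $\Theta_{ab}=\frac13\Theta h_{ab}+\sigma_{ab}$ is symmetric, with eigenvalues $\theta_i=\Theta/3+\sigma_i$. We write $\sigma^2=\sigma_{ab}\sigma^{ab}$ and $\dot u^2=\dot u_a\dot u^a$. Then
\begin{equation}
\nabla_as=-\dot s\,u_a-s\dot u_a,\qquad
\nabla_a\nabla_b\phi=\dot s\,u_au_b+2s\,u_{(a}\dot u_{b)}-s\Theta_{ab},\qquad
\Box\phi=-\dot s-s\Theta.\label{hess}
\end{equation}
The energy density, pressure, heat flux and anisotropic stress of $T^{(\phi)}_{ab}$ are \cite{GZHF,MGGH}
\begin{align}
\rho^{(\phi)}&=\rho_0+\KT\,\Theta,&
P^{(\phi)}&=P_0-\frac{F-G_{4\phi}}{G_4}\,\dot s+\frac{2G_{4\phi}}{3G_4}\,s\Theta,\nn\\
q^{(\phi)}_a&=-\KT\,\dot u_a,&
\pi^{(\phi)}_{ab}&=-\frac{sG_{4\phi}}{G_4}\,\sigma_{ab}.\label{fluid}
\end{align}
Here $2G_4\rho_0=s^2(G_{2X}-G_{3\phi})-G_2$ and $2G_4P_0=G_2+s^2(2G_{4\phi\phi}-G_{3\phi})$. The effective temperature is
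\begin{equation}
\KT=s\,\frac{F-G_{4\phi}}{G_4}.\label{KT}
\end{equation}
For arbitrary matter we define $\rho^{\rm(m)}=T^{\rm(m)}_{ab}u^au^b$ and $P^{\rm(m)}=\frac13T^{\rm(m)}_{ab}h^{ab}$. The Hamiltonian constraint on the level surfaces of $\phi$ is
\begin{equation}
\tfrac12\,{}^{(3)}\!R+\tfrac13\Theta^2-\tfrac12\sigma^2=\rho^{\rm(m)}/G_4+\rho_0+\KT\,\Theta.\label{gauss}
\end{equation}

\subsection{Scalar equation and sound speeds}

Expanding Eq.~\eqref{scalar} and commuting derivatives gives
\begin{align}
\mathcal E={}&-G_{3X}\big[(\Box\phi)^2-(\nabla\nabla\phi)^2-s^2R_{ab}u^au^b\big]
-G_{3XX}\big[\Box\phi\,\nabla X\!\cdot\!\nabla\phi+(\nabla X)^2\big]+G_{4\phi}R\nn\\
&+(G_{2X}-2G_{3\phi}+2F_\phi)\Box\phi+(4F_\phi-s^2G_{2XX})\dot s+G_{2\phi}+s^2(G_{3\phi\phi}-G_{2\phi X}).\label{expanded}
\end{align}
By Eq.~\eqref{hess},
\begin{align}
(\Box\phi)^2-(\nabla\nabla\phi)^2&=2s\dot s\Theta+s^2\big(\tfrac23\Theta^2-\sigma^2+2\dot u^2\big),\nn\\
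\Box\phi\,\nabla X\!\cdot\!\nabla\phi+(\nabla X)^2&=s^3\big(\dot s\Theta+s\dot u^2\big).
\end{align}
Equation~\eqref{einstein} gives $R_{ab}u^au^b=\frac12(\rho+3P)$ and $R=\rho-3P$, where $\rho=\rho^{\rm(m)}/G_4+\rho^{(\phi)}$ and $P=P^{\rm(m)}/G_4+P^{(\phi)}$. With these substitutions, $-\mathcal E/2=0$ becomes
\begin{equation}
F_s\big(\Theta\dot s+s\dot u^2\big)+F\big(\tfrac23\Theta^2-\sigma^2\big)+j\dot s+b\,\Theta+e=r.\label{master}
\end{equation}
The coefficients $j$, $b$ and $e$ depend only on $(\phi,s)$, and $r$ is the matter source:
\begin{align}
2j&=G_{2X}+s^2G_{2XX}-2G_{3\phi}-2F_\phi+3(F-G_{4\phi})^2/G_4,\\
2b&=s\big[G_{2X}-2G_{3\phi}+2F_\phi-(F-G_{4\phi})(F+3G_{4\phi})/G_4\big],\\
2e&=s^2(G_{2\phi X}-G_{3\phi\phi})-G_{2\phi}-F(\rho_0+3P_0)-G_{4\phi}(\rho_0-3P_0),\\
2G_4r&=F\big(\rho^{\rm(m)}+3P^{\rm(m)}\big)+G_{4\phi}\big(\rho^{\rm(m)}-3P^{\rm(m)}\big).
\end{align}
This is the equation that Refs.~\cite{MVCF,MGGH} solve for $\Box\phi$.

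Equation~\eqref{master} contains no second derivatives of the metric, so its principal symbol gives the scalar characteristics \cite{DPSV}. To find the symbol, vary $\nabla_a\nabla_b\phi$ by $\xi_a\xi_b$, where $\xi_a=\omega u_a+n_a$ and $n_a$ is a unit spatial covector. By Eq.~\eqref{hess} this means $\delta\dot s=\omega^2$, $\delta\dot u_a=\omega n_a/s$ and $\delta\Theta_{ab}=-n_an_b/s$. Using $\frac23\Theta^2-\sigma^2=\Theta^2-\Theta_{ab}\Theta^{ab}$, we obtain in an eigenframe of $\Theta_{ab}$
\begin{equation}
\omega^2+\frac{2F_s}{D}\,(\dot u\cdot n)\,\omega-\sum_ic_i^2n_i^2=0,\qquad D\equiv j+F_s\Theta,\label{disp}
\end{equation}
where
\begin{equation}
sD\,c_i^2=F_s\dot s+b+2F(\Theta-\theta_i).\label{speeds}
\end{equation}
We call the $c_i^2$ the squared sound speeds. Whenever we bound them, $D\neq0$ is understood. In FLRW they all equal the usual $c_s^2$. In the fluid frame, absence of ghosts means $D>0$ and absence of gradient instabilities means $c_i^2\ge0$.

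The product of the two roots of Eq.~\eqref{disp} is $-\sum_ic_i^2n_i^2$. Hence, if scalar waves travel both ways along every direction, with speed at most $\bar c$, then
\begin{equation}
0\le c_i^2\le\bar c^{\,2}.\label{causal}
\end{equation}
We allow any finite $\bar c$. Subluminal propagation corresponds to $\bar c=1$.

\section{First-order thermodynamics without symmetries}
\label{sec:3}

All statements in this section concern one integral curve $\gamma$ of $u^a$ in an arbitrary solution. The comoving volume $V$ along $\gamma$ is defined by $\dot V=\Theta V$.

\subsection{Hot singularities}

We say that $\gamma$, parametrized by $0<\tau\le\tau_1$, starts at a \emph{big bang} if $\Theta\ge0$ and $V\to0$ as $\tau\to0$. Future collapse is covered by time reversal.

We call a theory \emph{regular} if $F$, $sF_s$, $sF_\phi$, $sj$, $b$ and $e$ are bounded on bounded subsets of the half-plane $\{(\phi,s):s>0\}$. This only restricts the limit $X\to0$. It holds when $G_2$ and $G_3$ are smooth at $X=0$. It also allows the terms $\sqrt X$ and $X\ln X$ in $G_2$, and $\ln X$ in $G_3$, which occur in Ref.~\cite{MGGH}.

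Assume $F\ne0$ for $s>0$. We measure the weight of matter at the big bang by
\begin{equation}
\Omega=\min\Big\{1,\ \max\Big\{0,\ \limsup_{\tau\to0}\frac{3r}{2F(1+\Theta^2)}\Big\}\Big\}.\label{Omega}
\end{equation}
In vacuum $\Omega=0$. For constant $G_4$ and a comoving stiff fluid, $r/F=2\rho^{\rm(m)}/G_4$, so $\Omega$ plays the role of the density parameter. No energy condition is imposed. The relevant inequality is
\begin{equation}
B\equiv\bar c^{\,2}\sup_\gamma\beta<\frac43+\frac23\sqrt{1-\Omega}.\label{threshold}
\end{equation}
It holds for any matter if $B<4/3$, and in vacuum if $B<2$. The error terms below are controlled by the five quantities
\begin{equation}
\beta,\qquad sF_\phi/F,\qquad sj/F,\qquad b/F,\qquad e/F.\label{ratios}
\end{equation}

\begin{lemma}\label{lem}
Let $\gamma$ start at a big bang and satisfy \eqref{causal} and \eqref{threshold}. There are $\eta>0$ and $\tau_2>0$ with the following property. For every $L$ there is a constant $C$ such that
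\begin{equation}
\dot F/F\le-\eta\,\Theta+C\label{key}
\end{equation}
at all points with $\tau\le\tau_2$ where the quantities \eqref{ratios} are bounded in modulus by $L$.
\end{lemma}

\begin{proof}
Put $Y=F_s\dot s/F$. Since $\dot F/F=Y+sF_\phi/F$, it suffices to bound $Y$. Dividing Eq.~\eqref{speeds} by $F$ gives
\begin{equation}
2\sigma_i=Y+\big(\tfrac43-\beta c_i^2\big)\Theta+\varepsilon_i,\qquad
\varepsilon_i=\frac{b-sjc_i^2}{F},\qquad|\varepsilon_i|\le C_1\equiv L(1+\bar c^{\,2}).\label{sig}
\end{equation}
Summing over $i$ we find
\begin{equation}
\Big|\,Y+\frac13\Big(4-\beta\sum_ic_i^2\Big)\Theta\,\Big|\le C_1.\label{trace}
\end{equation}
If $B<4/3$, this proves the claim with $\eta=\frac43-\max(B,0)$.

Now let $B\ge4/3$. By \eqref{threshold} we can choose $\Omega'>\Omega$ and $0<\eta\le1/3$ such that
\begin{equation}
\tfrac32\big(B+\eta-\tfrac43\big)^2-\tfrac23(1-\Omega')\le-\eta.\label{eta}
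\end{equation}
Here $\Omega<1$, so there is a $\tau_2$ with $r/F\le\frac23\Omega'(1+\Theta^2)$ for $\tau\le\tau_2$. At points where $\beta\bar c^{\,2}\le1$ or $\Theta\le1$, the claim follows from Eq.~\eqref{trace}. At points where $Y\le-\eta\Theta+C_1$ there is nothing to prove.

At any remaining point, Eq.~\eqref{sig} gives $\sigma_i\ge-\ell$, where $\ell=\frac12(B+\eta-\frac43)\Theta$. The three numbers $\sigma_i+\ell$ are nonnegative and add up to $3\ell$. The sum of their squares, $\sigma^2+3\ell^2$, is therefore at most $9\ell^2$, so that
\begin{equation}
\sigma^2\le6\ell^2=\tfrac32\big(B+\eta-\tfrac43\big)^2\Theta^2.\label{shear}
\end{equation}
Dividing the scalar equation \eqref{master} by $F$ gives
\begin{equation}
Y\Theta=\sigma^2-\tfrac23\Theta^2+\frac rF-\beta\dot u^2-\frac{sj}{F}\frac{Y}{\beta}-\frac bF\,\Theta-\frac eF.
\end{equation}
The acceleration term is nonpositive because $\beta>0$. The last three terms are bounded by a constant times $\Theta$, by Eq.~\eqref{trace} and because $1/\beta<\bar c^{\,2}$ and $\Theta>1$. Equations~\eqref{eta} and \eqref{shear} then give $Y\Theta\le-\eta\Theta^2+C\Theta$, as required.
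\end{proof}

The braiding thus grows towards the singularity like a negative power of the volume, for as long as the quantities \eqref{ratios} stay bounded. This leads to our main result.

\begin{theorem}\label{thm:hot}
Consider a regular theory with $F\neq0$ for $s>0$. Let $\gamma$ start at a big bang and satisfy \eqref{causal} and \eqref{threshold}. Then, as $\tau\to0$, either $X$ is unbounded, or $X$ and $F$ both tend to zero. The second alternative cannot occur if the quantities \eqref{ratios} are bounded on bounded subsets of the half-plane $s>0$.
\end{theorem}

\begin{proof}
Suppose that $s$ is bounded. Then $\phi$ is bounded, since $\dot\phi=s$. By regularity, $F$ and the numerators in \eqref{ratios} are bounded too.

Suppose also that $F$ does not tend to zero. Then there are $F_0>0$ and arbitrarily small times $\tau_*$ with $|F(\tau_*)|\ge2F_0$. Inequality \eqref{key} holds with one constant $C$ wherever $|F|\ge F_0$ and $\tau\le\tau_2$. Choose $\tau_*\le\tau_2$ with $C\tau_*<\ln2$. On any interval $[\tau,\tau_*]$ where $|F|\ge F_0$, integration gives
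\begin{equation}
|F(\tau)|\ge|F(\tau_*)|\,\exp(-C\tau_*)\left[\frac{V(\tau_*)}{V(\tau)}\right]^{\eta}>F_0.\label{growth}
\end{equation}
By continuity this holds on all of $(0,\tau_*]$. Since $V\to0$, it contradicts the boundedness of $F$. Hence $F\to0$. As $F$ has no zeros for $s>0$, also $s\to0$.

If the quantities \eqref{ratios} are bounded on bounded sets, then \eqref{key} holds on all of $(0,\tau_2]$. The first inequality in \eqref{growth} then contradicts the boundedness of $F$ directly.
\end{proof}

Suppose that the braiding does not vanish at large $X$, in the sense that $|F-G_{4\phi}|/G_4$ has a positive lower bound for $s\ge1$. By Eq.~\eqref{KT}, the first alternative then says that $|\KT|$ is unbounded: \emph{the singularity is hot}. The second alternative is excluded in every regular theory with $F=F(\phi)\neq0$. It is also excluded for constant $G_4$, $G_2(X)$ smooth at $X=0$ and $G_3\propto X^n$ with $0<n\le1/2$.

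In a shift-symmetric theory with $\beta>0$, the first alternative improves to $|\KT|\to\infty$. Otherwise there would be fixed $0<s_1<s_2$ and intervals $[\tau_k',\tau_k]$, with $\tau_k\to0$, on which $s$ goes from $s_1$ to $s_2$ within $[s_1,s_2]$. Equation~\eqref{key} would give $\ln|F(s_2)/F(s_1)|\le C\tau_k\to0$, whereas $|F|$ is strictly increasing.

\subsection{Logarithmic braiding and the approach to equilibrium}

Let us now take $G_3=F(\phi)\ln(X/X_*)$ with $F\neq0$, leaving $G_2$ and $G_4$ arbitrary. Here $\beta=0$, so \eqref{threshold} holds for every $\bar c$. We can also drop the sign condition on the sound speeds and assume only
\begin{equation}
|c_i^2|\le\bar c^{\,2}.\label{weak}
\end{equation}
Since $F_s=0$ and $D=j$, Eq.~\eqref{speeds} can be solved for the kinematic quantities:
\begin{equation}
\Theta=\frac{sj\sum_kc_k^2-3b}{4F},\qquad
\sigma_i=-\frac{sj}{2F}\Big(c_i^2-\frac13\sum_kc_k^2\Big).\label{kin}
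\end{equation}
Equivalently, $4F\theta_i+b=sj(\sum_kc_k^2-2c_i^2)$, and therefore
\begin{equation}
|4F\theta_i+b|\le3\bar c^{\,2}s|j|.\label{point}
\end{equation}
This holds pointwise, for any matter and either sign of $\Theta$. In a regular theory, neither expansion nor shear can diverge while $(\phi,s)$ stays bounded. In the shift-symmetric models of Ref.~\cite{MGGH}, $G_2$ is a polynomial of degree at most two in $s$, so $j$ is constant and $b$ is affine in $s$. Then $|\theta_i|\le C(1+|\KT|)$. In every solution of those models that obeys \eqref{weak}, the temperature diverges at least as fast as the expansion and the shear.

Next, insert Eq.~\eqref{kin} into Eq.~\eqref{master}, using
\[
\tfrac23F\Theta^2+b\Theta=\tfrac23F\Big(\Theta+\frac{3b}{4F}\Big)^2-\frac{3b^2}{8F}.
\]
The result is an exact heat equation in which the geometry appears only through the sound speeds:
\begin{equation}
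j\dot s=\frac{3b^2}{8F}-e+r+\frac{s^2j^2}{8F}\Big[2\sum_ic_i^4-\Big(\sum_ic_i^2\Big)^2\Big].\label{heat}
\end{equation}
The bracket is convex in each $c_i^2$ separately. Its maximum on the cube \eqref{weak} is thus attained at a vertex, and equals $5\bar c^{\,4}$. By the Cauchy--Schwarz inequality the bracket is at least $-3\bar c^{\,4}$. The last term is therefore small near $s=0$, and the Lagrangian alone decides whether GR can be approached once matter has diluted.

\begin{theorem}\label{thm:floor}
Let $F=F(\phi)\ne0$. Suppose that there are positive constants $s_1$, $j_1$ and $\delta$ such that, on the strip $\phi\ge\phi_1$, $0<s\le s_1$,
\begin{equation}
|j|\le j_1,\qquad\Big|\frac{3b^2}{8F}-e\Big|\ge\frac{5\bar c^{\,4}s^2j^2}{8|F|}+\delta.\label{strip}
\end{equation}
Let $\gamma$ be a future-complete flow line that reaches $\phi\ge\phi_1$, satisfies \eqref{weak}, and has $r\to0$ as $\tau\to\infty$. Then $s>s_1$ at all sufficiently late times.
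\end{theorem}

\begin{proof}
At late times $\phi\ge\phi_1$, because $\phi$ increases, and $|r|\le\delta/2$. The function $3b^2/8F-e$ has a fixed sign on the strip, and $j=D\neq0$ has a fixed sign on $\gamma$. By Eq.~\eqref{heat}, whenever $s\le s_1$ the derivative $\dot s$ has one fixed sign and $|\dot s|\ge\delta/(2j_1)$.

If the sign is positive, $\gamma$ leaves the strip in finite time and cannot return. If it is negative, a line in the strip reaches $s=0$ in finite time. This is impossible for a future-complete flow line, on which $s>0$ by definition.
\end{proof}

The bound $s_1$ depends only on the theory and on $\bar c$. It does not depend on the initial data or on the geometry.

\section{Homogeneous solutions}
\label{sec:4}

We now test the hypotheses on Bianchi~I metrics $-d\tau^2+\sum_ia_i^2(\tau)dx_i^2$ with $\phi=\phi(\tau)$. Here $V=a_1a_2a_3$ and $\theta_i=\dot a_i/a_i$. It is known that, with kinetic braiding, anisotropies grow towards the singularity \cite{Galeev}. We need the behaviour of the temperature and of the sound speeds there.

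By Eq.~\eqref{fluid}, the trace-free equations $\dot\sigma_i+\Theta\sigma_i=\pi^{(\phi)}_i$ are solved by
\begin{equation}
\sigma_i=\frac{\Sigma_i}{G_4V},\qquad\sum_i\Sigma_i=0,\qquad\Sigma^2\equiv\sum_i\Sigma_i^2,\label{Sigma}
\end{equation}
with constant $\Sigma_i$. Suppose that Eqs.~\eqref{gauss} and \eqref{Sigma} hold and that matter is a conserved comoving perfect fluid. Then the left side of Eq.~\eqref{einstein} minus the right side has the form $\Pi h_{ab}$. Diffeomorphism invariance gives $2\nabla^a(G_4\Pi h_{ab})+\mathcal E\nabla_b\phi=0$, that is,
\begin{equation}
2G_4\Theta\,\Pi=s\,\mathcal E.\label{noether}
\end{equation}
We use this identity to check the remaining field equation, $\Pi=0$.

\subsection{Cold singularities}

\begin{theorem}\label{thm:cold}
In any viable Horndeski theory, let $(\phi_0,s_0)$ be a state with $s_0>0$, $F>0$ and $\beta=\beta_0>0$. Let $\Omega=0$ or, if $G_4$ is constant, let $\Omega$ be any number in $[0,1]$. Choose exponents with
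\begin{equation}
\sum_ip_i=1,\qquad\sum_ip_i^2=1-\tfrac23\Omega.
\end{equation}
Then there is a Bianchi~I solution with a big bang of matter weight $\Omega$ such that, as $\tau\to0$,
\begin{equation}
(\phi,s)\to(\phi_0,s_0),\qquad\tau\theta_i\to p_i,\qquad D\to+\infty,\qquad c_i^2\to\frac{2(1-p_i)}{\beta_0}.\label{limits}
\end{equation}
It is a vacuum solution for $\Omega=0$ and contains a stiff fluid otherwise. Its temperature has a finite limit. Its Kretschmann scalar diverges if $(p_i)$ is not a permutation of $(1,0,0)$. All nearby Bianchi~I data with the same type of matter also have a big bang of finite temperature.
\end{theorem}

\begin{proof}
Take $\rho^{\rm(m)}=P^{\rm(m)}=M/V^2$, which is conserved. Set $M=G_4(\phi_0)\Omega/3$ and $\Sigma_i=G_4(\phi_0)(p_i-\frac13)$. In terms of $\vartheta=V\Theta$, the constraint \eqref{gauss} reads
\begin{equation}
\tfrac13\vartheta^2-\KT\,V\vartheta=\frac{\Sigma^2}{2G_4^2}+\frac M{G_4}+\rho_0V^2.
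\end{equation}
At $(V,\phi,s)=(0,\phi_0,s_0)$ it has the simple root $\vartheta=1$. It therefore defines a smooth positive function $\vartheta(V,\phi,s)$ near that point.

In both cases of the theorem $r=2F\rho^{\rm(m)}/G_4$. When the constraint is used to eliminate $\frac23\Theta^2-\sigma^2$ from Eq.~\eqref{master}, all terms of order $V^{-2}$ cancel. We are left with
\begin{equation}
\dot V=\vartheta,\qquad\dot\phi=s,\qquad
\dot s=-\frac{(b+2F\,\KT)\vartheta+(e+2F\rho_0)V}{F_s\vartheta+jV}.\label{ode}
\end{equation}
Since $F_s>0$, this system is smooth at $V=0$. It has a smooth solution through $(0,\phi_0,s_0)$ at $\tau=0$, with $V=\tau+O(\tau^2)$. For small $\tau>0$ define the $a_i$ by $\dot a_i/a_i=\vartheta/(3V)+\sigma_i$ and $a_1a_2a_3=V$.

It remains to show that $\Pi=0$. A nonzero $\Pi$ shifts $R_{ab}u^au^b$ by $\frac32\Pi$ and $R$ by $-3\Pi$. Since Eq.~\eqref{master} holds, Eq.~\eqref{expanded} gives $\mathcal E=3(F-G_{4\phi})\Pi$. Identity \eqref{noether} becomes $(2\Theta-3\KT)\Pi=0$. As $\Theta\sim1/\tau$ and $\KT$ is bounded, $\Pi=\mathcal E=0$ for small $\tau$. All the field equations are thus satisfied.

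The functions $s$ and $\tau\theta_i$ are smooth up to $\tau=0$. Together with Eq.~\eqref{speeds}, this gives the limits \eqref{limits}. The limit in Eq.~\eqref{Omega} is $3M/G_4=\Omega$. Moreover,
\begin{equation}
\tau^4R_{abcd}R^{abcd}=4\tau^4\Big[\sum_i(\dot\theta_i+\theta_i^2)^2+\sum_{i<k}\theta_i^2\theta_k^2\Big]
\to4\Big[\sum_ip_i^2(1-p_i)^2+\sum_{i<k}p_i^2p_k^2\Big],
\end{equation}
which vanishes only for permutations of $(1,0,0)$. Finally, the solution of Eq.~\eqref{ode} crosses $V=0$ transversally. By continuous dependence on the data and on $(\Sigma_i,M)$, so do all nearby solutions.
\end{proof}

The assumption $F>0$ only selects the direction in which $\phi$ moves. Theorem~\ref{thm:cold} shows that the threshold \eqref{threshold} cannot be raised. Indeed, choose $(p_i)=(1-2q,q,q)$ with $q=\frac13(1-\sqrt{1-\Omega})$. Then
\begin{equation}
\beta_0\max_i\lim_{\tau\to0}c_i^2=2(1-q)=\frac43+\frac23\sqrt{1-\Omega}.
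\end{equation}
For $\Omega=0$ we take instead Kasner exponents close to, but different from, $(1,0,0)$. In either case all $p_i<1$. Hence, whenever $\beta_0\bar c^{\,2}$ exceeds the threshold, there is a curvature singularity of finite temperature near which $D>0$ and $0<c_i^2<\bar c^{\,2}$.

Sharpness holds theory by theory: in vacuum for all couplings, and for every $\Omega$ when $G_4$ is constant. For example, the cubic Galileon has $\beta=2$. With a stiff fluid it has a flat FLRW big bang at which $c_s^2\to2/3$ and $\KT$ tends to any prescribed positive value.

\subsection{Shift-symmetric gravity}

Finally, consider the shift-symmetric class of Ref.~\cite{MGGH}, with $G_4=1$ and $G_3=\lambda\ln(X/X_*)$. We take $\lambda>0$, so that $\KT=\lambda s$ is positive. Let $G_2$ be any smooth function of $s\ge0$, and write
\begin{equation}
G_2=\nu+\mu s+O(s^2),\qquad\mathcal P(s)=\tfrac12G_2+\tfrac34\lambda^2s^2.
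\end{equation}
Then $j=\mathcal P''$, $b=\mathcal P'-2\lambda^2s$ and $e=-\frac\lambda2(G_2+\frac12s\,\partial_sG_2)$. In particular,
\begin{equation}
\lim_{s\to0}\Big(\frac{3b^2}{8F}-e\Big)=\frac{3\mu^2+16\lambda^2\nu}{32\lambda}.\label{tuning}
\end{equation}
For vacuum Bianchi~I solutions, put $\tilde H=\Theta/3-\lambda s/2$. The constraint and the conservation of the shift charge $Q$, which is equivalent to $\mathcal E=0$, read
\begin{equation}
3\tilde H^2=s\mathcal P'-\mathcal P+\frac{\Sigma^2}{2V^2},\qquad\mathcal P'+3\lambda\tilde H=\frac QV.\label{charge}
\end{equation}
By Eq.~\eqref{noether}, these and Eq.~\eqref{Sigma} imply all the field equations where $\Theta\neq0$.

\begin{corollary}\label{cor}
In this class, consider future-complete flow lines that satisfy \eqref{weak} and on which $\rho^{\rm(m)},P^{\rm(m)}\to0$. No spacetime symmetry is assumed.
\begin{enumerate}
\item[(i)] If $3\mu^2+16\lambda^2\nu\neq0$, there is a constant $T_1>0$, depending only on the theory and on $\bar c$, such that $\KT>T_1$ at late times on every such line.
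\item[(ii)] If $\KT\to0$ on such a line and ${}^{(3)}\!R\le0$ along it, then $\mu=\nu=0$.
\item[(iii)] If $\mu=\nu=0$ and $j_0\equiv j(0)>0$, there is a flat FLRW vacuum solution, free of ghost and gradient instabilities, whose flow lines are of this kind for some $\bar c$ and have $\KT\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Eq.~\eqref{tuning}, condition \eqref{strip} holds for small $s_1$ and all $\phi$. Theorem~\ref{thm:floor} gives the claim with $T_1=\lambda s_1$.

(ii) By (i), $\nu=-3\mu^2/(16\lambda^2)$. Equation~\eqref{point} gives $\theta_i\to-\mu/(8\lambda)$. The constraint \eqref{gauss} then gives
\[
{}^{(3)}\!R\to-\nu-\frac{3\mu^2}{32\lambda^2}=\frac{3\mu^2}{32\lambda^2}.
\]
Hence $\mu=0$, and so $\nu=0$.

(iii) Set $\Sigma=0$ and $Q>0$ in Eq.~\eqref{charge}, and take the positive root $\tilde H=s\sqrt{j_0/6}+O(s^2)$. For small $s$, the function $\mathcal P'+3\lambda\tilde H$ increases from zero with positive slope. It determines $s(V)$ for large $V$, and $sV$ has a positive limit. Then $\dot V=3V(\tilde H+\lambda s/2)$ also has a positive limit. The solution therefore exists for all late times, and $\KT$ decays as $1/\tau$. Finally, $D\to j_0>0$ and
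\[
c_s^2=\frac{\mathcal P'+4\lambda\tilde H}{sj}\to1+\frac{4\lambda}{\sqrt{6j_0}}.\qedhere
\]
\end{proof}

Thus a theory of this class with $j_0>0$ has a flat FLRW solution that relaxes to GR, with bounded sound speed and diluting matter, if and only if $\mu=\nu=0$. Part (i) also extends to asymptotically shift-symmetric theories. Suppose that $F$, $j$, $b$ and $e$ converge as $\phi\to\infty$, uniformly for small $s$, to those of a theory with $3\mu^2+16\lambda^2\nu\neq0$. Then \eqref{strip} holds for large $\phi_1$, and Theorem~\ref{thm:floor} applies.

The power-law model of Ref.~\cite{MGGH} has $G_2=-3\lambda^2(s-c_X)^2/(2\Omega_\phi)$, where $\Omega_\phi=1-\rho_*/(3H_*^2)$ lies in $(0,1)$. For it,
\begin{equation}
3\mu^2+16\lambda^2\nu=\frac{3\lambda^4c_X^2(9-8\Omega_\phi)}{\Omega_\phi^2},\qquad
j=\frac32\lambda^2\Big(1-\frac1{\Omega_\phi}\Big).
\end{equation}
For $c_X\neq0$, the failure to relax found there for one solution is therefore shared by all the flow lines of Corollary~\ref{cor}, whatever the charge and the geometry. Since $j<0$, the scalar of this model is a ghost. Equation~\eqref{point} and Theorem~\ref{thm:floor} hold for both signs of $j$, so neither thermal property is an artifact of the ghost.

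The bound on the sound speeds cannot be omitted from Theorem~\ref{thm:hot}, even for $\beta=0$. Suppose that $\mathcal P'$ has a simple zero at some $s_0>0$. This happens for the de Sitter model of Ref.~\cite{MGGH}, where $G_2$ is linear in $s$ with $\mu=-6\lambda H_*$, and $s_0=2H_*/\lambda$. Choose $Q=\lambda z$ with $z=\sqrt{3\Sigma^2/2}>0$. For $\tilde H>0$, Eq.~\eqref{charge} becomes
\begin{equation}
\mathcal P'+\frac\lambda V\Big[\sqrt{z^2+3(s\mathcal P'-\mathcal P)V^2}-z\Big]=0.
\end{equation}
This equation is smooth at $V=0$, where it reduces to $\mathcal P'=0$. The implicit function theorem gives a solution with $s\to s_0$ and $\dot V\to z$. It is a big bang of finite temperature, and by Eq.~\eqref{kin} its sound speeds are unbounded.

\section{Conclusions}

We have shown that the thermal behaviour of viable Horndeski gravity with kinetic braiding is controlled by the sound speeds of its effective fluid. This replaces the evidence from particular FLRW solutions by statements that hold along a flow line of any spacetime.

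Whether a big bang must be hot depends on $\beta\bar c^{\,2}$. Below $\frac43+\frac23\sqrt{1-\Omega}$, the scalar gradient is unbounded unless the braiding switches off. Above this value there are curvature singularities of finite temperature with no ghost or gradient instability. The divergence of the temperature is therefore not a general law of viable Horndeski gravity.

It does hold, at every finite sound speed, in the logarithmic theories with non-vanishing braiding that Ref.~\cite{MGGH} selected through Eckart's bulk viscosity. The same condition $F_s=0$ that makes the pressure linear in the expansion also makes the expansion tensor an algebraic function of the field and its sound speeds. In the shift-symmetric case this prevents relaxation to GR unless $3\mu^2+16\lambda^2\nu=0$.

Our results assume a timelike scalar gradient. They do not address curvature singularities at which volume, expansion and shear all remain regular. We have not treated equality in \eqref{threshold}, which includes the subluminal cubic Galileon in vacuum. We have also not determined whether the cold big bangs persist under inhomogeneous perturbations.

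\end{document}
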